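\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\REAL}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reduce}{\textsc{Reduce}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Deterministic Streaming Coresets for Sparse Matrices:\\
Two Logarithms Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $n\times d$ matrix has a weighted subset of $O(k/\eps^2)$ rows that preserves the sum of squared distances to each $k$-dimensional subspace up to a factor of $1\pm\eps$. When the rows arrive in a stream, the standard deterministic method for maintaining such a coreset, merge-and-reduce, holds $O(k\eps^{-2}\log^3 n)$ rows. We show that the optimal number of rows is $\Theta(k\eps^{-2}\log^2 n)$ for polynomially conditioned inputs. The lower bound allows arbitrary computation and a side memory larger than the one our algorithm uses. For graphs on $d$ vertices, the algorithm gives a deterministic one-pass spectral sparsifier that holds $O(d\eps^{-2}\log^2 d)$ edges. We also prove that every deterministic streaming algorithm for approximating all cuts, whatever it stores, needs $\Omega(d\eps^{-2}\log^2 d)$ bits. This separates deterministic from randomized streaming sparsification.
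\end{abstract}

%======================================================================
\section{Introduction}

Low-rank approximation is often needed for a matrix that is too large to store and whose rows are sparse, such as a document-term matrix or the incidence matrix of a network. A summary made of linear combinations of rows is dense in general. A summary made of a few of the rows themselves stays sparse. This observation led Feldman, Volkov and Rus~\cite{FVR} to study deterministic constructions of the following object.

\begin{definition}[$(\eps,k)$-Coreset]
Let $A$ have rows $a_1,\dots,a_n\in\REAL^d$, and let $\eps\in(0,1]$ and $1\le k<d$. Weights $w_1,\dots,w_n\ge0$ form an $(\eps,k)$-coreset if, for every $k$-dimensional subspace $\mathcal F$,
\[
\Big|\sum_i (w_i-1)\,\mathrm{dist}(a_i,\mathcal F)^2\Big|\le \eps\sum_i \mathrm{dist}(a_i,\mathcal F)^2 .
\]
The size of the coreset is the number of non-zero weights.
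\end{definition}

Size $O(k/\eps^2)$ is achievable off-line~\cite{CEMMP,FVR}. The intended application, however, is a stream of rows that are read once. The usual conversion, merge-and-reduce, keeps one coreset at each of $\log n$ levels and computes each with accuracy $\eps/\log n$. It therefore holds $O(k\eps^{-2}\log^3n)$ rows. We determine how much of this overhead is necessary.

The algorithm is given an upper bound $n\ge2$ on the number of rows and an upper bound $\kappa\ge4$ on $\norm{A}_F^2$. Here $A$ is scaled so that its $(k+1)$st largest singular value is at least $1$. If its rank is at most $k$, we require this of its smallest non-zero singular value instead. Memory means the state kept between arrivals.

\begin{theorem}\label{thm:upper}
There is a deterministic one-pass algorithm that holds
\[
O\Big(\frac{k}{\eps^2}\big(\log^2 n+(\log\log\kappa)^3\big)\Big)
\]
weighted input rows and returns an $(\eps,k)$-coreset of size $O(k/\eps^2)$. If $\kappa\le n^{O(1)}$ and all non-zero rows have norm at least $1$, it needs only $O(\log n)$ further bits for each row in this bound.
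\end{theorem}

\begin{theorem}\label{thm:rows}
Let $\eps\le1/64$, $n\ge(k/\eps^2)^2$, $s\ge\eps^{-2}\log^2n$ and $d\ge ks$. Consider a deterministic one-pass algorithm whose state consists of at most $m$ input rows and $b$ further bits. If it returns an $(\eps,k)$-coreset for every matrix with $s$ non-zeros per row and $\kappa=2sn$, then
\[
m=\Omega\Big(\frac{k}{\eps^2}\log^2n\Big)\qquad\text{or}\qquad b=\Omega(ks\log n).
\]
\end{theorem}

Take $s$ to be a large constant times $\eps^{-2}\log^2n$. The two theorems then show that $\Theta(k\eps^{-2}\log^2n)$ rows are necessary and sufficient for algorithms that store rows with $O(\log n)$-bit weights. The next theorem places no restriction on what is stored.

\begin{theorem}\label{thm:bits}
There is a constant $\eps_0>0$ such that the following holds for $d^{-1/4}\le\eps\le\eps_0$. A deterministic algorithm that reads the edges of a simple graph on $d$ vertices once, and then estimates every cut within a factor of $1\pm\eps$, needs $\Omega(d\eps^{-2}\log^2d)$ bits.
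\end{theorem}

\subsection{Why Deterministic Streaming Coresets?}

\textbf{Sparse data.} With $s$ non-zeros per row, $m$ rows occupy $O(sm)$ words, however large $d$ is.

\textbf{Adaptive streams.} A deterministic guarantee continues to hold when future rows are chosen by someone who sees the entire memory of the algorithm.

\textbf{Graphs.} Give an edge $uv$ of weight $w$ the row $\sqrt w\,(e_u-e_v)$. An $(\eps,d-1)$-coreset is then exactly a spectral sparsifier, and in particular it preserves all cuts. With positive integer weights, the non-zero Laplacian eigenvalues are at least $d^{-2}$. So for polynomially bounded weights and stream length, Theorem~\ref{thm:upper} holds $O(d\eps^{-2}\log^2d)$ edges. In the other direction, Theorem~\ref{thm:bits} is a lower bound for matrices with two non-zeros per row.

\subsection{Our contribution}

\textbf{Open problems.} It is suggested in~\cite{FVR} that a streaming version of their deterministic construction avoids the logarithmic overhead. Theorem~\ref{thm:rows} rules this out for every deterministic construction that stores weighted rows. To our knowledge, Theorem~\ref{thm:upper} is the first deterministic improvement on merge-and-reduce for this problem that keeps no dense auxiliary matrix, and Theorem~\ref{thm:bits} is the first separation between deterministic and randomized sparsification in insertion-only streams.

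\textbf{Delayed deletion.} When our algorithm decides to drop a row at level $j$, it keeps the row for another $2^j$ steps. The latest error of every level is therefore still available, and later decisions take it into account. All levels then form one sparsification problem with accuracy $\delta\approx\eps/\log n$. We pay $k/\delta^2$ rows once, instead of once per level.

\textbf{A general lower bound.} Theorems~\ref{thm:rows} and~\ref{thm:bits} follow from one inequality about estimating the mean of a stream of vectors (Theorem~\ref{thm:width}). It shows that a deterministic algorithm must retain fresh information at each of $\log n$ time scales. In the instance for Theorem~\ref{thm:rows}, a stored row spreads its useful information over all these scales, which costs the second logarithm.

\subsection{Related Work}

\textbf{Coresets.} Batson, Spielman and Srivastava~\cite{BSS} treated $k=d-1$, and Cohen et al.~\cite{CEMMP} extended their bound to all $k$. Merge-and-reduce goes back to Bentley and Saxe~\cite{BS}; see~\cite{FSS} for its use with subspaces and~\cite{McG} for graphs. Our selection rule adapts the two-barrier online sampler and the determinant accounting of Cohen, Musco and Pachocki~\cite{CMP}. Braverman et al.~\cite{BDM} gave a deterministic online sampler, which stores $d\times d$ matrices.

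\textbf{Sketches.} Frequent Directions~\cite{GLPW} is deterministic and keeps only $O(k/\eps)$ vectors, but these vectors are dense.

\textbf{Randomized algorithms.} Cohen-Addad et al.~\cite{CWXZ} sparsify a graph stream in $d\eps^{-2}\log d\cdot\mathrm{poly}(\log\log d)$ bits, which is below the bound of Theorem~\ref{thm:bits}. Wang et al.~\cite{WWXZ} give related space savings for rank-$k$ problems. Goranci et al.~\cite{GKPZZ} give a randomized streaming algorithm with $O(d\eps^{-2}\log^2d)$ rows that tolerates an adaptive adversary.

\textbf{Lower bounds.} Storing approximate values of all cuts takes $\Omega(d\eps^{-2}\log d)$ bits even off-line~\cite{CKST}. Deterministic approximate counting needs $\Omega(\log n)$ bits per counter~\cite{ABJ,Wang}. Theorem~\ref{thm:width} is a high-dimensional relative of these results in which no single coordinate has to be accurate. Summing information over time scales is familiar from the coin problem~\cite{BGW}. For quantiles, the analogues of Theorems~\ref{thm:upper} and~\ref{thm:rows} are due to Greenwald and Khanna~\cite{GK} and to Cormode and Vesel\'y~\cite{CV}.

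%======================================================================
\section{An Online Selection Rule}\label{sec:rule}

\textbf{Notation.} We write rows as column vectors and ignore zero rows. A weighted set of rows is identified with the matrix $X=\sum_iw_ia_ia_i^T$, so a union of sets is a sum of matrices. The letter $Q$ always denotes an orthogonal projection of rank $d-k$. The cost of the $k$-subspace $\ker Q$ is $c_Q(X)=\tr(QX)$. The quantity $\opt(X)=\min_Qc_Q(X)$ is the sum of all eigenvalues of $X$ except the $k$ largest.

The rule reads vectors one at a time and gives each a multiplier $x\ge0$. Its parameters are $S\succeq0$, $\lambda>0$ and $\delta\in(0,1]$. Put $R=S+\lambda I$ and $\gamma=\delta/120$. The rule keeps two matrices $U_+,U_-$, both initially $R$, and the number $N$ of non-zero multipliers so far. Its potential is
\[
\Phi=e^{\gamma^2N}\big(e^{-2\alpha_+-\alpha_-}+e^{-\alpha_+-2\alpha_-}\big),\qquad \alpha_\pm=\ln\det(R^{-1}U_\pm).
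\]
On reading $v$, it computes $\ell=v^T(U_+^{-1}+U_-^{-1})v$ and $u=\min\{1,\sqrt{\gamma/\ell}\}\,v$. Let $p$ be the smallest integer power of two that is at least $\min\{1,\ell/\gamma\}$. The rule updates
\[
U_\pm\gets U_\pm+\big(\delta\pm(x-1)\big)uu^T .
\]
Here $x=1$ if $p=1$. Otherwise $x$ is the element of $\{0,1/p\}$ that gives the smaller new potential, with ties broken towards $0$.

\begin{theorem}[Online selection]\label{thm:rule}
After the rule has read $v_1,\dots,v_r$, let
\[
X=\sum_iv_iv_i^T,\qquad E=\sum_i(x_i-1)v_iv_i^T,\qquad G=\ln\det(I+\delta R^{-1}X).
\]
Then, for every $Q$,
\begin{align}
N&\le14400\,\delta^{-2}(1+3G),\label{eq:count}\\
|c_Q(E)|&\le c_Q(S)+\delta\,c_Q(X)+\lambda\big(2k+3\min\{G,\delta^2r\}\big).\label{eq:err}
\end{align}
\end{theorem}

\begin{proof}
We first show that $U_\pm$ stay positive definite and that $\Phi$ never increases. In one step, put $\ell_\pm=u^TU_\pm^{-1}u$, so that $\gamma p/2\le\ell_++\ell_-\le\gamma p$. The update multiplies $\det U_\pm$ by $1+z_\pm$, where $z_\pm=(\delta\pm(x-1))\ell_\pm$. Since $|z_+|+|z_-|\le2\gamma<1$, both matrices stay positive definite.

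Let $x$ be $1/p$ with probability $p$ and $0$ otherwise. Then $\E z_\pm=\delta\ell_\pm$ and $\E z_\pm^2\le\ell_\pm^2/p$. Hence
\[
\E(z_++z_-)\ge60\gamma^2p,\qquad \E(z_+^2+z_-^2)\le\gamma^2p.
\]
The first term of $\Phi$ is multiplied by $e^y$, where $y=\gamma^2\mathbf 1_{x>0}-2\ln(1+z_+)-\ln(1+z_-)$. For $|z|\le1/2$ we have $-\ln(1+z)\le-z+z^2$ and $|\ln(1+z)|\le2|z|$. These give $|y|\le1$,
\[
\E y\le-57\gamma^2p,\qquad\text{and}\qquad \E y^2\le3(\gamma^4p+16\gamma^2p)\le49\gamma^2p.
\]
So $\E e^y\le1+\E y+\E y^2\le1$. The second term is symmetric. The better choice of $x$ therefore does not increase $\Phi$, and $\Phi\le2$ throughout. In particular,
\begin{equation}\label{eq:alpha}
2\alpha_++\alpha_-\ge\gamma^2N-1,\qquad \alpha_++2\alpha_-\ge\gamma^2N-1.
\end{equation}

Let $V=R+\delta\sum_iu_iu_i^T\preceq R+\delta X$ and $g=\ln\det(R^{-1}V)\le G$. Whenever $u_i\ne v_i$ we have $x_i=1$, so $U_\pm=V\pm E$. Thus $U_\pm\preceq2V$ at all times. One step increases $g$ by at most $\delta u^TV^{-1}u\le2\delta\gamma\le\delta^2$, so also $g\le\delta^2r$. Concavity of $\ln\det$ gives $\alpha_++\alpha_-\le2g$.

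\textbf{Bound~\eqref{eq:count}:} Adding the inequalities~\eqref{eq:alpha} gives $2\gamma^2N-2\le6g\le6G$.

\textbf{Bound~\eqref{eq:err}:} By~\eqref{eq:alpha}, $\alpha_\pm\ge-1-2g$. Fix a sign and write $\tilde U=R^{-1/2}U_\pm R^{-1/2}$ and $\tilde V=R^{-1/2}VR^{-1/2}$. Let $\Pi$ project onto the range of $R^{1/2}QR^{1/2}$. This matrix has $d-k$ non-zero eigenvalues, all at least $\lambda$. Hence $R^{1/2}QR^{1/2}-\lambda\Pi$ is positive semidefinite with trace $c_Q(S)$. Since $\tilde U\succ0$,
\[
c_Q(U_\pm-R)\ge\lambda\,\tr\big(\Pi(\tilde U-I)\big)-c_Q(S).
\]
Let $\tilde U_1$ and $\tilde U_2$ be the compressions of $\tilde U$ to the range of $\Pi$ and to its $k$-dimensional kernel. Since $\tilde U\preceq2\tilde V$ and $\tilde V\succeq I$, we have $\ln\det\tilde U_2\le k+g$. Fischer's inequality $\det\tilde U\le\det\tilde U_1\det\tilde U_2$ now yields
\[
\tr\big(\Pi(\tilde U-I)\big)\ge\ln\det\tilde U_1\ge\alpha_\pm-k-g\ge-(2k+3g).
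\]
On the other hand, $c_Q(U_\pm-R)\le\delta c_Q(X)\pm c_Q(E)$. The two signs together give~\eqref{eq:err}.
\end{proof}

\subsection{Warm up: off-line coresets}

The rule recovers the known off-line bound~\cite{CEMMP}, in the form needed below. Fix $\mu=1/n$.

\begin{corollary}\label{cor:reduce}
For a weighted set $X$ and $\eta\in(0,1]$, one can deterministically compute a reweighted subset $Y=\Reduce(X,\eta)$ of size $O(k/\eta^2)$ with $|c_Q(Y-X)|\le\eta\,(c_Q(X)+\mu)$ for every $Q$.
\end{corollary}

\begin{proof}
Run the rule on the vectors $\sqrt{w_i}\,a_i$ with $\delta=\eta/10$, $S=\delta X$ and $\lambda=\delta(\opt(X)+\mu)/k$. If $\sigma_i$ are the eigenvalues of $X$, then $G\le\sum_i\sigma_i/(\sigma_i+\lambda/\delta)\le2k$. So~\eqref{eq:count} gives the size, and~\eqref{eq:err} bounds the error by $2\delta c_Q(X)+8k\lambda\le\eta(c_Q(X)+\mu)$.
\end{proof}

%======================================================================
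\section{Reduction from Streaming Coresets to Online Selection}\label{sec:stream}

We may assume $k\le n$, since otherwise the whole stream can be stored. Set
\[
L=\lceil\log_2 2n\rceil,\quad T=2^L,\quad K=10^{10},\quad \eps_1=\frac{\eps}{20},\quad \eta=\frac{\eps_1}{8K},\quad \delta=\frac{\eta}{L},\quad M=\Big\lceil\frac{Kk}{\delta^2}\Big\rceil .
\]
Thus $M=O(k\eps^{-2}\log^2n)$. Let $J=\frac{\mu}{d-k}I$, so that $c_Q(J)=\mu$ for every $Q$.

Algorithm~\ref{alg} runs in \emph{phases} of $T$ ticks. Each phase has a fixed reference matrix $S$, which is $J$ plus $O(k)$ weighted rows. Put $\lambda=\opt(S)/k>0$ and $R=S+\lambda I$.

For each level $0\le j<L$ and each tick $0\le t<T$ divisible by $2^j$ there is a \emph{block} $(j,t)$. It is \emph{active} during ticks $t,\dots,t+2^j-1$. Its input is a weighted set of rows, possibly empty. Its output is obtained by applying a multiplier to each weight. The output joins the input of the first block of level $j+1$ that starts after $(j,t)$ ends. If there is no such block, the output waits until the end of the phase.

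At each tick, exactly one block of each level is active. List the inputs of these blocks \emph{from the highest level to the lowest}, in arrival order within each block. Represent a row $a$ of weight $w$ at level $j$ by $\sqrt{2^{-j}w}\,a$. The multipliers are those that the rule assigns to this list with parameters
\begin{equation}\label{eq:param}
(\eta S/T,\ \eta\lambda/T,\ \delta).
\end{equation}
While a block is active, the active blocks of higher levels do not change. Since the rule is online, the block receives the same multipliers at every tick of its life.

\begin{algorithm}[t]
\caption{\textsc{Streaming-Coreset}$(k,\eps,n,\kappa)$}\label{alg}
\begin{algorithmic}
\STATE $S\gets J$
\WHILE{the stream has unread rows}
  \FOR{$t=0,\dots,T-1$}
    \IF{the phase holds fewer than $M$ rows and the stream has unread rows}
      \STATE read one row, with weight $1$, as the input of block $(0,t)$
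    \ENDIF
    \STATE run the rule with parameters~\eqref{eq:param} on the list of active blocks
    \STATE in each block whose last tick is $t$, apply the multipliers and delete the rows of weight $0$
  \ENDFOR
  \STATE $C\gets$ the weighted rows held by the phase
  \STATE $S\gets J+\frac14\Reduce(S-J+C,\,1/2)$
  \STATE insert $C$ into an ordinary merge-and-reduce tree
\ENDWHILE
\STATE \textbf{return} $\Reduce(\text{union of the sets in the tree},\,\eps_1)$
\end{algorithmic}
\end{algorithm}

A phase never holds more than $M$ rows. We must show that it is accurate and that there are few phases. For one phase, let $X$ be the set of rows it reads and $C$ its output. Let $F_j$ be the sum of the inputs of its level-$j$ blocks, and put $F=\sum_jF_j$.

\begin{claim}\label{cl:acc}
For every $Q$, $\ |c_Q(C-X)|\le\eps_1c_Q(S+X)$ and $c_Q(S+F/L)\le(1+2\eps_1)\,c_Q(S+X)$.
\end{claim}

\begin{proof}
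Let $E_j$ be the sum, over the level-$j$ blocks, of output minus input. Then $C=X+\sum_jE_j$, $F_0=X$ and $F_{j+1}\preceq F_j+E_j$.

Fix $j$. At each tick, the levels $i\ge j$ form a prefix of the list, of length at most $M$. Apply~\eqref{eq:err} to this prefix and sum over the $T$ ticks. A block of level $i$ appears $2^i$ times, each time scaled by $2^{-i}$. Using $k\lambda\le c_Q(S)$, we obtain
\[
\Big|\sum_{i\ge j}c_Q(E_i)\Big|\le\eta c_Q(S)+\delta c_Q(F)+\eta\lambda(2k+3\delta^2M)
\le\delta c_Q(F)+4K\eta\,c_Q(S)=:\rho .
\]
Hence $|c_Q(C-X)|\le\rho$, and $c_Q(F_j)\le c_Q(X)+\sum_{i<j}c_Q(E_i)\le c_Q(X)+2\rho$. The latter bound gives $\delta c_Q(F)\le\eta(c_Q(X)+2\rho)$. Therefore $\rho\le2\eta c_Q(X)+8K\eta c_Q(S)\le\eps_1c_Q(S+X)$, and both statements follow.
\end{proof}

\begin{claim}\label{cl:full}
In every phase except the last, $\ln\det(I+R^{-1}F/L)\ge10^4k$.
\end{claim}

\begin{proof}
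Call the left-hand side $G$. Let $X_t$ be the matrix of the list at tick $t$, and $N_t$ its number of non-zero multipliers. Then $\sum_tX_t=F$. By~\eqref{eq:count} and concavity of $\ln\det$,
\[
\sum_tN_t\le14400\,\delta^{-2}\sum_t\Big(1+3\ln\det\big(I+\tfrac TLR^{-1}X_t\big)\Big)\le14400\,\delta^{-2}\,T(1+3G).
\]

Charge each row held at the start of a tick to the last finished block that contained it. A row in the output of a level-$j$ block waits at most $2^j$ ticks and then spends at most $2^{j+1}$ ticks in its next block. So it is charged to the level-$j$ block at most $3\cdot2^j$ times. In that block it contributed $2^j$ to $\sum_tN_t$. The total number of charges is thus at most $3\sum_tN_t$.

At most $n\le T/2$ ticks read a row. Since the phase is not the last, every other tick starts with $M$ rows. Hence $MT/2\le3\sum_tN_t$. This gives $Kk\le86400(1+3G)$, and so $G\ge10^4k$.
\end{proof}

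To measure progress between phases, let $e_{k+1}(Z)$ be the elementary symmetric polynomial of degree $k+1$ in the eigenvalues of $Z\succeq0$. Define
\[
\Gamma(Z)=\opt(Z)\cdot e_{k+1}(Z)^{1/(k+1)} .
\]
This function is homogeneous of degree $2$ and is at most $(\tr Z)^2$.

\begin{claim}\label{cl:gamma}
(a) If $Z,Z'\succeq0$ and $c_Q(Z)\le c_Q(Z')$ for every $Q$, then $\Gamma(Z)\le\Gamma(Z')$.

(b) If $Z\succeq S\succeq0$ and $\lambda=\opt(S)/k>0$, then
\[
\ln\frac{\det(Z+\lambda I)}{\det(S+\lambda I)}\le6k\,\frac{\Gamma(Z)}{\Gamma(S)}.
\]
\end{claim}

\begin{proof}
(a) Clearly $\opt(Z)\le\opt(Z')$. Write $Z$ and $Z'$ as sums of terms $vv^T$. By the Cauchy--Binet formula, $(k+1)!\,e_{k+1}(Z)$ is the sum of the Gram determinants of all tuples $(v_0,\dots,v_k)$ of vectors of $Z$. Fix $k$ members of a tuple. As a function of the remaining member $v$, the Gram determinant is a non-negative multiple of $c_Q(vv^T)$ for some $Q$. So the sum does not decrease when one position ranges over the vectors of $Z'$ instead. Do this for each position in turn.

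(b) Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $Z$, and let $\lambda'=\opt(Z)/k\ge\lambda$. We first show
\begin{equation}\label{eq:sym}
\lambda'\prod_{i\le k}(\sigma_i+\lambda')\le20^k e_{k+1}(Z).
\end{equation}
Scale so that $\lambda'=1$, and let $h$ count the indices $i\le k$ with $\sigma_i\ge1/4$. The eigenvalues after the first $h$ sum to at least $k$. They contain $k+1-h$ disjoint groups, each of sum at least $1/4$. This is clear if $h=k$. If $h<k$, they are all below $1/4$, and greedy grouping uses less than $1/2$ per group. Multiplying the group sums and the first $h$ eigenvalues gives $e_{k+1}(Z)\ge\frac14\prod_{i\le k}\max\{\sigma_i,\frac14\}$. Since $\sigma+1\le5\max\{\sigma,\frac14\}$, this proves~\eqref{eq:sym}.

Put $\alpha=\lambda'/\lambda\ge1$ and $\beta=(e_{k+1}(Z)/e_{k+1}(S))^{1/(k+1)}\ge1$. By~\eqref{eq:sym},
\[
\det(I+Z/\lambda)\le e^{\alpha k}\lambda^{-k}\prod_{i\le k}(\sigma_i+\lambda')\le e^{(\alpha+3)k}\lambda^{-k-1}e_{k+1}(Z).
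\]
Also $\det(I+S/\lambda)\ge\lambda^{-k-1}e_{k+1}(S)$. The logarithm of the ratio is at most $(\alpha+3)k+(k+1)\ln\beta\le6k\alpha\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $P$ be the number of phases. Each phase reads a row, so $P\mu\le1$. If $S'$ is the reference matrix that follows $S$, then Corollary~\ref{cor:reduce} and Claim~\ref{cl:acc} give
\begin{equation}\label{eq:next}
\tfrac18c_Q(S+C)\le c_Q(S')\le\mu+\tfrac38c_Q(S+C)\le\mu+\tfrac12c_Q(S+X).
\end{equation}
Summing the upper bound over the phases, with $S_1=J$, yields
\begin{equation}\label{eq:sumS}
\sum_{i=1}^Pc_Q(S_i)\le c_Q(A^TA)+2 .
\end{equation}

\textbf{Bound on $P$:} Consider a phase other than the last, and let $Z=S+F/L$. Claims~\ref{cl:full} and~\ref{cl:gamma}(b) give $\Gamma(Z)\ge(10^4/6)\,\Gamma(S)$. Claim~\ref{cl:acc} and~\eqref{eq:next} give $c_Q(Z)\le11c_Q(S')$ for every $Q$, so $\Gamma(Z)\le121\,\Gamma(S')$. Hence $\Gamma(S')\ge2\Gamma(S)$.

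Initially $\Gamma(J)\ge\mu^2/(k+1)$. By~\eqref{eq:sumS} and Claim~\ref{cl:gamma}(a),
\[
\Gamma(S_P)\le\Gamma(A^TA+2nJ)\le(\kappa+2k+2)^2.
\]
Therefore $P=O(\log(n\kappa))$, and this bound is known in advance.

\textbf{Bound on the memory:} The merge-and-reduce tree needs only $h=O(\log\log(n\kappa))$ levels. It applies $\Reduce(\cdot,\eps_1/h)$ to each inserted set, and again whenever two sets of the same level are merged. It holds $O(kh^3/\eps^2)$ rows. Adding $M$ rows for the current phase and $O(k)$ rows for $S$ gives the stated bound.

\textbf{Bound on the error:} Track the quantity $c_Q(\cdot)+1$. By Claim~\ref{cl:acc} and~\eqref{eq:sumS}, replacing the stream by the phase outputs changes it by a factor in $1\pm2\eps_1$. Each level of the tree makes at most $P\le1/\mu$ calls on disjoint sets, and so contributes a factor in $1\pm\eps_1/h$. The final call contributes a factor in $1\pm\eps_1$. The output $Y$ therefore satisfies
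\[
|c_Q(Y-A^TA)|\le\tfrac{\eps}{2}\big(c_Q(A^TA)+1\big).
\]
If $A$ has rank greater than $k$, then $c_Q(A^TA)\ge1$ and we are done. Otherwise, let $x$ be a unit vector in the row space. Choose a $k$-subspace of $x^\perp$ that contains all vectors of the row space orthogonal to $x$. Its two costs are $x^TYx$ and $x^TA^TAx\ge1$. Hence $(1-\eps)A^TA\preceq Y\preceq(1+\eps)A^TA$, which implies the coreset property. The statement about bits is verified next.
\end{proof}

\subsection{Implementation}

Between arrivals, the state consists of the rows, their weights and block labels, and a few counters. The matrices $U_\pm$ and the multipliers are recomputed from these.

All weights are integer powers of two and are at least $4^{-P}$. The proofs above show that every weighted set that occurs has cost $O(c_Q(A^TA)+1)$ for every $Q$. Averaging over $Q$ bounds its trace by $O(\kappa+k)$. If the rows have norm at least $1$, this also bounds the weights. So for $\kappa\le n^{O(1)}$, the weight and label of a row fit in $O(\log n)$ bits.

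Each $U_\pm$ is a multiple of $I$ plus a combination of outer products of stored rows. A tick therefore needs only linear algebra on the inner products of stored rows, which we take to be exact. Its cost is polynomial in the number of stored non-zeros, and there are $O(n\log(n\kappa))$ ticks. The constants have not been optimized.

%======================================================================
\section{Reduction from Mean Estimation to Streaming Coresets}\label{sec:lower}

The Gaussian width of a finite set $\cK\subset\REAL^D$ is $w(\cK)=\E\max_{z\in\cK}\ip{\zeta}{z}$, where $\zeta$ is a standard Gaussian vector. It is non-negative and invariant under translation. Information is measured in nats. We use two classical results.
\begin{itemize}
\item \emph{Talagrand's inequality}~\cite{Tal}. Suppose that $\xi$ has relative entropy $I<\infty$ with respect to the standard Gaussian law. Then the coordinate-by-coordinate quantile transform maps $\xi$ to a standard Gaussian vector $\theta$ with $\E\norm{\theta-\xi}^2\le2I$.
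\item \emph{Sudakov's inequality}~\cite{LT}. If the points of $\cK$ are pairwise at distance at least $a$, then $w(\cK)=\Omega(a\sqrt{\ln|\cK|})$.
\end{itemize}

In this section $L\ge1$ and $T=2^L$ are new parameters. A deterministic machine reads $T$ letters from a finite alphabet, and $\st_t$ is its state after $t$ letters. Its transitions may depend on $t$. Each letter has a \emph{value} in $\REAL^D$. For a final state $\st$, let $\cK(\st)$ be the set of average values of the words that lead to $\st$. An accurate machine has small sets $\cK(\st)$.

\textbf{A random word.} Place the positions $1,\dots,T$ at the leaves of a complete binary tree. Identify each node $\nu$ with its interval of positions, and call its left and right children $\nu^-$ and $\nu^+$. Attach independent random variables $\xi_\nu$ to the nodes. At internal nodes they are standard Gaussian vectors in $\REAL^D$, and at leaves they are arbitrary. Put
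\[
g_t=\sum_{\nu:\,t\in\nu^-}\xi_\nu .
\]
The letter at position $t$ is a function of $t$, $g_t$ and the leaf variable $\xi_t$. We assume that its value $z_t$ satisfies
\begin{equation}\label{eq:moments}
\E\norm{z_t}^2\le B^2,\qquad \E\ip{\xi_\nu}{z_t}\ge\Theta/\sqrt L\quad\text{whenever }t\in\nu^- .
\end{equation}

For a position $\tau$, let $\nu_1\supset\nu_2\supset\cdots$ be the nodes with $\tau\in\nu_i^+$. Let $\cX_i$ consist of $\xi_{\nu_i}$ and all variables in the subtree of $\nu_i^-$. Let $\cW$ consist of the variables that lie in no $\cX_i$. The letters in $\nu_i^-$ depend only on $\cX_i$ and $\cW$, and the letters from position $\tau$ on depend only on $\cW$. Define
\[
H=\max_\tau\sum_iI\big(\xi_{\nu_i};\st_\tau\mid\cW,\cX_{<i}\big).
\]
If the state has $b$ bits, the chain rule gives $H\le b$.

\begin{theorem}[Mean estimation]\label{thm:width}
Some final state $\st$ satisfies $w(\cK(\st))\ge\Theta/2-B\sqrt{8H/L}$.
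\end{theorem}

\begin{proof}
Let $\cP_\nu$ consist of the variables that precede $\nu$ in preorder. They determine the state just before $\nu$. Let $\st_\nu$ be the state just after $\nu$. For internal $\nu$, put $I_\nu=I(\xi_\nu;\cP_\nu,\st_\nu)$.

In the notation above, $(\cP_{\nu_i},\st_{\nu_i})$ is a function of $(\st_\tau,\cW,\cX_{<i})$, and $\xi_{\nu_i}$ is independent of $(\cW,\cX_{<i})$. Hence $\sum_iI_{\nu_i}\le H$. Summing over $\tau$ gives
\begin{equation}\label{eq:info}
\sum_\nu|\nu|\,I_\nu\le2TH .
\end{equation}

Apply Talagrand's inequality to $\xi_\nu$ conditionally on $(\cP_\nu,\st_\nu)$. This gives a function $\theta_\nu$ of $(\cP_\nu,\st_\nu,\xi_\nu)$ that is standard Gaussian, is independent of $(\cP_\nu,\st_\nu)$, and satisfies $\E\norm{\theta_\nu-\xi_\nu}^2\le2I_\nu$.

For any node $\nu$, let $y_\nu$ be the sum of $\theta_{\nu'}$ over its proper ancestors $\nu'$. Consider all words on the positions $\nu$ that take the machine from its actual state before $\nu$ to $\st_\nu$. Let $h_\nu(y)$ be the largest inner product of $y$ with the total value of such a word. Concatenating words gives $h_\nu\ge h_{\nu^-}+h_{\nu^+}$.

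The pair $(h_\nu,y_\nu)$ is determined by $\cP_\nu$, $\st_\nu$ and the variables that follow the subtree of $\nu$ in preorder. Those later variables are independent of $(\cP_\nu,\st_\nu,\theta_\nu)$. So $\theta_\nu$ is independent of $(h_\nu,y_\nu)$. For a node of height $j$, define $W_\nu=\E\,h_\nu(y_\nu+\sqrt j\,\zeta)$ with a fresh Gaussian $\zeta$. If $j\ge1$, this independence gives
\[
W_\nu=\E\,h_\nu\big(y_\nu+\theta_\nu+\sqrt{j-1}\,\zeta\big)\ge W_{\nu^-}+W_{\nu^+}.
\]
At a leaf $t$ we have $W_t\ge\E\ip{y_t}{z_t}$. Write $Z_\nu=\sum_{t\in\nu}z_t$. Expanding from the root, with sums over internal nodes, we obtain
\begin{equation}\label{eq:tele}
T\sqrt L\;\E\,w(\cK(\st_T))\ge\sum_\nu\E\ip{\theta_\nu}{Z_\nu}
=\sum_\nu\E\ip{\xi_\nu}{Z_\nu}+\sum_\nu\E\ip{\theta_\nu-\xi_\nu}{Z_\nu}.
\end{equation}

\textbf{Bound on the first sum:} The letters in $\nu^+$ are independent of $\xi_\nu$. By~\eqref{eq:moments}, the sum is at least $\sum_\nu\frac{|\nu|}2\,\Theta/\sqrt L=T\sqrt L\,\Theta/2$.

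\textbf{Bound on the second sum:} Put $v_\nu=\E\norm{Z_\nu-\E[Z_\nu\mid\cP_\nu]}^2$. Since $\E[\theta_\nu-\xi_\nu\mid\cP_\nu]=0$, the term of $\nu$ has absolute value at most $\sqrt{2I_\nu v_\nu}$. For every node $\nu'$, including the leaves, define the martingale difference
\[
\Delta_{t,\nu'}=\E[z_t\mid\cP_{\nu'},\xi_{\nu'}]-\E[z_t\mid\cP_{\nu'}].
\]
It vanishes unless $t\in\nu'$, and $\sum_{\nu'}\E\norm{\Delta_{t,\nu'}}^2\le B^2$. Differences belonging to distinct nodes are orthogonal, so
\[
v_\nu=\sum_{\nu'\subseteq\nu}\E\Big\|\sum_{t\in\nu'}\Delta_{t,\nu'}\Big\|^2\le\sum_{\nu'\subseteq\nu}|\nu'|\sum_{t\in\nu'}\E\norm{\Delta_{t,\nu'}}^2 .
\]
Since $\sum_{\nu\supseteq\nu'}|\nu'|/|\nu|\le2$, it follows that $\sum_\nu v_\nu/|\nu|\le2TB^2$. By~\eqref{eq:info} and the Cauchy--Schwarz inequality, $\sum_\nu\sqrt{2I_\nu v_\nu}\le TB\sqrt{8H}$.

Substituting both bounds in~\eqref{eq:tele} proves the theorem.
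\end{proof}

\subsection{Algorithms that store rows}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
Put $q=s-1$, $D=kq$ and $r=\lfloor(64\eps)^{-2}\rfloor$. Let $T=2^L$ be the largest power of two with $krT\le n$. Then $L$ is within a constant factor of $\log n$.

For each class $i\le k$, reserve one coordinate vector $e_i$ and a separate block of $q$ coordinates. A row of class $i$ is $\sqrt q\,e_i+x$, where $x$ is a sign vector on block $i$. A letter consists of $r$ rows of each class, and its value in $\REAL^D$ is the sum of their sign parts. Rows of different classes are orthogonal, and two distinct rows of one class have a Gram matrix with eigenvalues at least $2$. So every word satisfies our scaling assumption, with $\norm{A}_F^2\le2sn$.

\textbf{Bound on the width:} Take a unit vector $u_i$ in each block, and let $\mathcal F_\pm=\mathrm{span}\{e_i\pm u_i:i\le k\}$. For a word with average value $(\bar z_1,\dots,\bar z_k)$, the cost of $\mathcal F_-$ minus the cost of $\mathcal F_+$ is $2\sqrt q\,T\sum_i\ip{\bar z_i}{u_i}$. All costs are at most $2qkrT$. Two words with the same final state produce the same coreset, so their costs differ by at most $4\eps qkrT$ on each subspace. Maximizing over the $u_i$ gives
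\[
\sum_i\norm{\bar z_i-\bar z_i'}\le4\eps\sqrt q\,kr.
\]
The blocks $\zeta_i$ of a standard Gaussian vector satisfy $\E\max_i\norm{\zeta_i}\le\sqrt q+\sqrt{2\ln k}\le2\sqrt q$. Hence every final state has
\begin{equation}\label{eq:w1}
w(\cK(\st))\le8\eps Dr\le D\sqrt r/8 .
\end{equation}

\textbf{The random word:} Let the leaf variable $\xi_t$ consist of $r$ independent standard Gaussian vectors $\xi_t^1,\dots,\xi_t^r\in\REAL^D$. Put
\[
y_t^j=(2rL)^{-1/2}g_t+\beta_t\,\xi_t^j ,
\]
where $\beta_t^2\in[\frac12,1]$ is chosen to make $y_t^j$ standard Gaussian. The sign part of the $j$th row of class $i$ is the coordinatewise sign of block $i$ of $y_t^j$.

For $t\in\nu^-$ we get $\E\ip{\xi_\nu}{z_t}=rD\sqrt{2/\pi}\,(2rL)^{-1/2}$. For $j\ne j'$, corresponding signs of $y_t^j$ and $y_t^{j'}$ have correlation at most $\frac2\pi\arcsin\frac1{2r}\le\frac1{2r}$. So~\eqref{eq:moments} holds with $\Theta=D\sqrt r/2$ and $B^2=2Dr$. Theorem~\ref{thm:width} and~\eqref{eq:w1} give
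\begin{equation}\label{eq:Hlow}
H\ge kqL/1024 .
\end{equation}

\textbf{Bound on the information:} We show that
\begin{equation}\label{eq:Hup}
H\le2b+2m\ln(n+1)+\frac{qm}{rL}.
\end{equation}
Fix $\tau$ and condition on $\cW$. Let $P$ be the resulting law, under which the $\cX_i$ are independent. Let $\omega$ record the $b$ bits of $\st_\tau$ and the first occurrence in the stream of each stored row. It takes at most $2^b(n+1)^m$ values.

Fix a value $\omega$ of probability $p_\omega>0$, and let $P_\omega$ be $P$ conditioned on it. Let $Y_i$ list the Gaussian blocks that underlie the recorded rows in $\nu_i^-$, and let $Y=(Y_1,Y_2,\dots)$. The recorded locations are now fixed, so $Y_i$ is a function of $\cX_i$ under $P$ as well. The state is determined by $\omega$ and $Y$.

Let $f_i$ be the density of $P(\xi_{\nu_i}\mid Y_i)$ with respect to the standard Gaussian law $\mathcal N$, evaluated at $(\xi_{\nu_i},Y_i)$. Then
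\begin{align*}
\sum_i\E_{P_\omega}\mathrm{KL}\big(P_\omega(\xi_{\nu_i}\mid Y,\cX_{<i})\,\big\|\,\mathcal N\big)
={}&\sum_i\E_{P_\omega}\mathrm{KL}\big(P_\omega(\xi_{\nu_i}\mid Y,\cX_{<i})\,\big\|\,P(\xi_{\nu_i}\mid Y_i)\big)\\
&+\E_{P_\omega}\ln\prod_if_i .
\end{align*}
By independence, $P(\xi_{\nu_i}\mid Y_i)=P(\xi_{\nu_i}\mid Y,\cX_{<i})$. The chain rule therefore bounds the sum on the right by $\mathrm{KL}(P_\omega\|P)=\ln(1/p_\omega)$. By Jensen's inequality and independence, the last term is at most $\ln(1/p_\omega)+\sum_i\ln\E_Pf_i$.

Under $P$, the $D$ coordinates are independent. For one coordinate of $\xi_{\nu_i}$, a Gaussian integral shows that its factor in $\E_Pf_i$ is the reciprocal of its conditional variance given $Y_i$. Suppose that the coordinate is observed in $m'$ rows. Each observation is $(2rL)^{-1/2}$ times the coordinate plus Gaussian noise. The noise vector is independent of the coordinate and has covariance at least $I/2$. So the reciprocal of the conditional variance is at most $1+m'/(rL)$. Each stored row observes $q$ coordinates, and hence $\sum_i\ln\E_Pf_i\le qm/(rL)$. Averaging over $\omega$ and $\cW$ proves~\eqref{eq:Hup}.

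By~\eqref{eq:Hlow} and~\eqref{eq:Hup}, either $b=\Omega(kqL)$, or $m=\Omega(kq)$, or $m=\Omega(krL^2)$. Since $s\ge\eps^{-2}\log^2n$, the theorem follows.
\end{proof}

\subsection{Arbitrary algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
Let $T=2^L$ be the largest power of two that is at most $d^{1/4}$. Let $r=\lfloor c\,\eps^{-2}\rfloor$ for a small constant $c\le1/2$ fixed below, and take $\eps_0$ small enough that $r\ge16$. Put $q=rL$.

\textbf{Labels:} Draw $r$ independent lists, each of $T$ independent uniform vectors from $\{\pm1\}^q$. Given a standard Gaussian $\zeta\in\REAL^q$, let $x_j$ maximize $\ip{\zeta}{\cdot}$ over list $j$, and let $x=\sum_jx_j$.

By Hoeffding's inequality, the vectors of a list are pairwise at distance at least $\sqrt q$, except with probability $\frac12T^2e^{-q/8}\le\frac12$. Sudakov's inequality gives
\[
\E\ip{\zeta}{x}\ge2c_1r\sqrt{qL}=2c_1q\sqrt r
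\]
for an absolute constant $c_1>0$. Given $\zeta$, the $x_j$ are independent. For any fixed unit vector, the expected maximum of its inner products with a list is at most $\sqrt{2\ln T}$. So $\norm{\E[x_j\mid\zeta]}^2\le2L$, and $\E[\norm x^2\mid\zeta]\le rq+2r^2L=3rq$.

Put $c_2=3/c_1$ and $B_0=c_2\sqrt{qr}$. Let $\Sigma_0$ consist of $0$ and all sums of one vector from each list that have norm at most $B_0$. Then
\[
\E\,w(\Sigma_0)\ge\E\big[\ip{\zeta}{x}-\norm\zeta\,\norm x^2/B_0\big]\ge c_1q\sqrt r .
\]
Fix lists for which $w(\Sigma_0)\ge c_1q\sqrt r$.

\textbf{The graph:} There are $h=\lfloor d/2\rfloor$ left vertices. There is one right vertex for each list entry and each time $t\le T$, labelled by that entry. This uses $rT^2\le d/2$ vertices. The alphabet is $\Sigma=\Sigma_0^h\subset\REAL^D$, where $D=hq$. At time $t$, a letter joins each left vertex to $r$ right vertices of time $t$ whose labels sum to its element of $\Sigma_0$. If that element is $0$, the vertex receives no edges. The graph is simple and has at most $hrT$ edges.

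For the random word, let $z_t$ be the element of $\Sigma$ with the largest inner product with $y_t=L^{-1/2}g_t+\beta_t\xi_t$. Here $\xi_t$ is standard Gaussian, and $\beta_t$ makes $y_t$ standard Gaussian. For $t\in\nu^-$ we have $\E[\xi_\nu\mid y_t]=y_t/\sqrt L$, and so $\E\ip{\xi_\nu}{z_t}=w(\Sigma)/\sqrt L$. Thus~\eqref{eq:moments} holds with $\Theta=c_1D\sqrt r$ and $B=c_2\sqrt{Dr}$.

\textbf{Bound on the width:} Take two words with the same final state. Their cuts differ by at most $2\eps hrT$. The number of edges between disjoint sets $U,V$ is $\frac12(\mathrm{cut}(U)+\mathrm{cut}(V)-\mathrm{cut}(U\cup V))$, so these numbers differ by at most $3\eps hrT$.

Fix one of the $q$ label coordinates. Split the right vertices by the sign of that coordinate. Split the left vertices by the sign of the difference between the two total values in that coordinate. The four resulting pairs of sets show that the absolute differences sum to at most $12\eps hrT$. Hence $\cK(\st)$ has $\ell_1$-diameter at most $12\eps rD$. Its Euclidean diameter is at most $2B$.

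Split a standard Gaussian vector into its coordinates of absolute value at most $a$ and the rest. The rest has expected squared norm at most $3D/a^2$. Therefore
\[
w(\cK(\st))\le12a\,\eps rD+4B\sqrt D/a .
\]
With $a=32c_2/c_1$, the second term is $\Theta/8$. Choose $c$ small enough that the first term is also at most $\Theta/8$. If the state has $b$ bits, Theorem~\ref{thm:width} gives $B\sqrt{8b/L}\ge\Theta/4$. Hence $b=\Omega(DL)=\Omega(d\eps^{-2}\log^2d)$.
\end{proof}

%======================================================================
\section{Conclusion}

For polynomially conditioned matrices, a deterministic streaming algorithm that stores weighted rows needs $\Theta(\log^2n)$ times as many rows as an off-line coreset. For graphs, deterministic algorithms need more space than randomized ones, whatever they store. Two questions remain. The first is whether the term $(\log\log\kappa)^3$ can be removed. The second is the exact deterministic bit complexity for graphs, which now lies between $\Omega(d\eps^{-2}\log^2d)$ and $O(d\eps^{-2}\log^3d)$.

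\end{document}
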